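\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}

\title{Martin boundary of a space-time Brownian motion killed outside a cone:\\ a short proof via the Brownian bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Franceschi proved that the Martin boundary of a space-time Brownian motion with drift, killed outside the cone $\{0<y<t\}$, is an interval of minimal harmonic functions given by explicit series. His proof uses a kernel functional equation, steepest descent, a Tauberian theorem, the compensation approach and general Martin theory. We give a short proof which uses none of these. After a classical inversion of time, the slope $y/t$ of the process is a Brownian bridge killed outside $(0,1)$. The Martin kernel is therefore a ratio of two smooth positive functions of $(1/t,y/t)$, and setting $1/t=0$ gives its limits in all directions at once, edges included. The same formula yields the asymptotics of the Green's function, with a relative error uniform in the direction, and the integral representation of all harmonic functions.
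\end{abstract}

\section{Introduction}

\paragraph{The process and the results}

Fix a drift $\gamma\in\mathbb{R}$ and a point $(t_0,y_0)$ of the cone $C:=\{(t,y):0<y<t\}$. Given a standard Brownian motion $W$, consider
$$
B(r):=(t_0+r,Y(r)),\qquad Y(r):=y_0+W(r)+\gamma r,
$$
killed at the time $T:=\inf\{r\geqslant0:B(r)\notin C\}$. We call \emph{harmonic} the nonnegative classical solutions of
$$
\left(\tfrac12\partial_y^2+\gamma\partial_y+\partial_t\right)h=0\quad\text{in }C
$$
which extend continuously by $0$ to $\partial C$. For $\gamma\in(0,1)$, Franceschi \cite[Theorems 4, 10 and 13]{F} obtained the following results.
\begin{itemize}
\item The Green's function and the exit densities have explicit asymptotics, in which the starting point appears through functions $h^\alpha$ indexed by a direction $\alpha\in[0,\pi/2]$.
\item After normalization, $\alpha\mapsto h^\alpha$ is a homeomorphism from $[0,\pi/2]$ onto the Martin boundary.
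\item The $h^\alpha$ are given by explicit series. Up to constant factors, they are exactly the minimal harmonic functions.
\end{itemize}
We give a short proof of all three, for every real $\gamma$. The first is Theorem~\ref{thm:asympt}, with Corollary~\ref{cor:persistence} identifying our functions with those of \cite{F}. The second is Theorem~\ref{thm:martin}. The third is Proposition~\ref{prop:series} and Theorem~\ref{thm:minimal}. As in \cite{F}, the Martin boundary consists of the limits of the Martin kernel when the pole goes to infinity; poles approaching a finite point of $\partial C$ are not counted.

\paragraph{Strategy of the proof and plan}

Section~\ref{sec:prelim} shows that the slope of $B$, read on the clock $1/t_0-1/t$, is a Brownian bridge. This expresses the Green's function through a single function which is smooth and positive up to $t=\infty$ and up to the two edge directions. Section~\ref{sec:asympt} reads off the asymptotics, and Section~\ref{sec:martin} the Martin boundary. Section~\ref{sec:harm} describes all harmonic functions. The proof of Theorem~\ref{thm:martin} depends on Section~\ref{sec:prelim} only.

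We use the textbook formulas for Brownian motion in an interval and for the Brownian bridge, which are recalled below. The other tools are It\^o's formula, optional stopping, weak compactness of measures on $[0,1]$ and the Weierstrass approximation theorem. No result on moving boundaries or from Martin theory is assumed.

\paragraph{Related literature}

The only earlier proof we know is that of \cite{F}; see also the survey \cite{Fsurvey}. It treats the interior directions by a double Laplace inversion and Malyshev's saddle point method \cite{Malyshev}, and the edge directions by a Tauberian theorem. The series are built separately by the compensation approach \cite{AWZ}, and are matched with the limits through the parabolic Martin representation \cite{DoobBook}. These methods also apply to reflected processes \cite{Petit}, which we do not consider.

The change of variables is old. For the heat equation it is Appell's transformation \cite{Appell}. For paths it is the correspondence between Brownian motion and Brownian bridge that Doob \cite{Doob49} applied to linear boundaries; crossing probabilities for two lines were then studied by Anderson \cite{Anderson}. Defosseux \cite{D16} computed the killed kernel in affine Weyl chambers, of which $C$ is the simplest, by reflection.

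The closest work is that of Bougerol and Defosseux \cite[\S2.2]{BD}, extended to higher rank in \cite{D21}. On the way to a Pitman type theorem, they relate the killed kernels of the cone and of the interval by time inversion. They also write the harmonic series as an interval kernel divided by a sine. Up to normalization and a change of drift, the formula for $g$ in Proposition~\ref{prop:bridge} and the harmonic functions of Proposition~\ref{prop:series} are thus theirs, and we reprove them for completeness. Our contribution is to observe that this formula, with the strict positivity in Lemma~\ref{lem:k}, is enough to prove the three results above.

Finally, the compactness argument of Proposition~\ref{prop:stop} is the usual one in the subject \cite{Martin}. Under Appell's transformation, the representation in Theorem~\ref{thm:minimal} corresponds to that of nonnegative temperatures on a finite rod with zero end values \cite{HW,Widder}. We prove it directly.

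\section{Probabilistic preliminaries}
\label{sec:prelim}

\paragraph{Level and slope in the quadrant}

Following \cite{F}, put $x=t-y$. The cone becomes the quadrant $Q:=(0,\infty)^2$, and $B$ becomes the process $Z(r):=(t_0+r-Y(r),Y(r))$. It starts from $z_0=(x_0,y_0)$ and has generator
$$
\mathcal{G}=\tfrac12(\partial_x-\partial_y)^2+(1-\gamma)\partial_x+\gamma\partial_y .
$$
Harmonic functions are now regarded as functions on $\overline Q$. Throughout, the \emph{level} and the \emph{slope} of a point $z=(x,y)\in\overline Q\setminus\{0\}$ are denoted by
$$
t=x+y,\qquad a=y/t\in[0,1],
$$
and we write $z=z_{t,a}$. Those of $z_0$ are $t_0$ and $a_0$. We index directions by slopes rather than angles. The two are related by the homeomorphism $\alpha\mapsto c(\alpha):=\sin\alpha/(\cos\alpha+\sin\alpha)$ from $[0,\pi/2]$ onto $[0,1]$.

\paragraph{Green's function and exit densities}

The Green's function $g(z_0,\cdot)$ is the density of the measure $\int_0^\infty\mathbb{P}(Z(r)\in\cdot\,,\,T>r)\,\dd r$. The level of $Z(r)$ is $t_0+r$ and $\dd x\,\dd y=\dd t\,\dd y$. Hence $g(z_0,z)=0$ for $t\leqslant t_0$, while for $t>t_0$
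$$
g(z_0,z)\,\dd y=\mathbb{P}(Y(t-t_0)\in\dd y,\ T>t-t_0).
$$
We denote by $f_1(t)$ and $f_2(t)$ the densities of $Z(T)$, on $\{T<\infty\}$, at the points $(0,t)$ and $(t,0)$. For all three densities we take the versions continuous on $\{t>t_0\}$, which are given by Proposition~\ref{prop:bridge}.

\paragraph{Exponential solutions}

Let $\varphi_\tau(v):=(2\pi\tau)^{-1/2}e^{-v^2/(2\tau)}$. For $c\in\mathbb{R}$, set
$$
w(z):=\frac1{\varphi_{1/t}(a-\gamma)},\qquad
p(c):=\frac{\gamma^2-c^2}2,\qquad
q(c):=\frac{(1-\gamma)^2-(1-c)^2}2 .
$$
Since $q(c)-p(c)=c-\gamma$, we have
\begin{equation}
\psi_c(z):=e^{p(c)x+q(c)y}=e^{\frac t2\left((a-\gamma)^2-(a-c)^2\right)}=w(z)\,\varphi_{1/t}(a-c).
\label{eq:psi}
\end{equation}
The points $(p(c),q(c))$ describe the parabola $\frac12(p-q)^2+(1-\gamma)p+\gamma q=0$, so $\mathcal{G}\psi_c=0$. By \eqref{eq:psi}, the maximum of $px+qy$ on this parabola is attained at $c=a$. Thus $(p(a),q(a))$ is the saddle point that \cite{F} attaches to the direction of $z$.

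\paragraph{Brownian motion in an interval}

We recall three classical facts; see \cite[\S2.8.C]{KS} and \cite[Appendix~1]{BS}. First, standard Brownian motion started at $b\in(0,1)$ and killed outside $(0,1)$ has the transition density
\begin{align}
u_\tau(b,a)&=\sum_{n\in\mathbb{Z}}\bigl(\varphi_\tau(b-2n-a)-\varphi_\tau(b-2n+a)\bigr)
\label{eq:images}\\
&=2\sum_{n\geqslant1}e^{-n^2\pi^2\tau/2}\sin(n\pi b)\sin(n\pi a).\nonumber
\end{align}
Second, $u_\tau>0$ on $(0,1)^2$. Third, the exit time has density $\frac12\partial_au_\tau(b,0)$ on the event of exit through $0$, and $-\frac12\partial_au_\tau(b,1)$ on the event of exit through $1$.

We divide $u$ by $\rho(a):=\frac2\pi\sin(\pi a)$. Recall that $\sin(n\theta)/\sin\theta=U_{n-1}(\cos\theta)$, where $U_{n-1}$ is the Chebyshev polynomial of the second kind, of degree $n-1$. We get
\begin{equation}
k_\tau(b,a):=\frac{u_\tau(b,a)}{\rho(a)}=\pi\sum_{n\geqslant1}e^{-n^2\pi^2\tau/2}\sin(n\pi b)\,U_{n-1}(\cos\pi a),
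\label{eq:k}
\end{equation}
and the series defines $k$ for $a\in\{0,1\}$ as well.

\begin{lemma}[Positivity up to the endpoints]
\label{lem:k}
The function $(\tau,b,a)\mapsto k_\tau(b,a)$ is smooth on $(0,\infty)\times[0,1]^2$. It is strictly positive when $0<b<1$ and $0\leqslant a\leqslant1$.
\end{lemma}

\begin{proof}
We have $U_{n-1}(\cos\pi a)=\sum_{j=1}^ne^{i(n+1-2j)\pi a}$. This function and each of its derivatives are bounded by a polynomial in $n$, so \eqref{eq:k} can be differentiated term by term. By continuity in $a$, the inequality $k\geqslant0$ and the Chapman--Kolmogorov equation
$$
k_{2\tau}(b,a)=\int_0^1u_\tau(b,v)\,k_\tau(v,a)\,\dd v
$$
hold for all $a\in[0,1]$. The continuous function $k_\tau(\cdot,a)$ is not identically zero, since its first sine coefficient is $\pi e^{-\pi^2\tau/2}$. As $u_\tau>0$ on $(0,1)^2$, the integral is positive.
\end{proof}

Since $\rho'(0)=2$ and $\rho'(1)=-2$, the two exit time densities above are $k_\tau(b,0)$ and $k_\tau(b,1)$.

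\paragraph{The slope as a Brownian bridge}

For $z_0\in Q$, $c\in[0,1]$ and $0\leqslant\varepsilon<1/t_0$, define
\begin{equation}
H_c^\varepsilon(z_0):=w(z_0)\,k_{1/t_0-\varepsilon}(a_0,c),\qquad H_c:=H^0_c .
\label{eq:H}
\end{equation}
By Lemma~\ref{lem:k}, \emph{$H_c^\varepsilon(z_0)$ is a smooth positive function of $(z_0,\varepsilon,c)$, including at $\varepsilon=0$ and at $c\in\{0,1\}$.} To match the normalization of \cite{F}, we also put
$$
h_c:=\rho(c)H_c\quad(0<c<1),\qquad h_0:=H_0,\qquad h_1:=H_1 .
$$

\begin{proposition}[Exact formulas]
\label{prop:bridge}
For $z_0,z\in Q$ with $t>t_0$,
\begin{equation}
g(z_0,z)=\frac{\rho(a)\,H_a^{1/t}(z_0)}{t\,w(z)},\qquad
f_1(t)=\frac{H_1^{1/t}(z_0)}{t^2\,w(0,t)},\qquad
f_2(t)=\frac{H_0^{1/t}(z_0)}{t^2\,w(t,0)}.
\label{eq:exact}
\end{equation}
\end{proposition}

\begin{proof}
For $t\geqslant t_0$, put $\tau:=1/t_0-1/t$ and let $\beta(\tau):=Y(t-t_0)/t$ be the slope of $Z$ at level $t$. Then $Z$ leaves $Q$ exactly when $\beta$ leaves $(0,1)$. The process $\beta$ is continuous and Gaussian on $[0,1/t_0)$. Since $(t-t_0)/t=t_0\tau$, we have for $\tau\leqslant\tau'=1/t_0-1/t'$
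$$
\mathbb{E}\beta(\tau)=a_0+(\gamma-a_0)t_0\tau,\qquad
\operatorname{Cov}(\beta(\tau),\beta(\tau'))=\frac{t-t_0}{tt'}=\tau(1-t_0\tau').
$$
So $\beta$ is a Brownian bridge from $a_0$ to $\gamma$ of duration $1/t_0$. Its law up to a time $\tau<1/t_0$ therefore has the density
$$
\frac{\varphi_{1/t_0-\tau}(\beta(\tau)-\gamma)}{\varphi_{1/t_0}(a_0-\gamma)}=\frac{w(z_0)}{w(Z(t-t_0))}
$$
with respect to the law of Brownian motion started at $a_0$. By optional stopping, the same density applies at the exit time from $(0,1)$, on the event that this time is less than $1/t_0$. Consequently
\begin{align*}
\mathbb{P}(\beta(\tau)\in\dd a,\ T>t-t_0)&=\frac{w(z_0)}{w(z_{t,a})}\,u_\tau(a_0,a)\,\dd a&&(0<a<1),\\
\mathbb{P}(t_0+T\in\dd t,\ Z(T)\text{ has slope }a)&=\frac{w(z_0)}{w(z_{t,a})}\,k_\tau(a_0,a)\,\dd\tau&&(a=0,1).
\end{align*}
Substituting $\dd a=\dd y/t$ and $\dd\tau=\dd t/t^2$ gives \eqref{eq:exact}.
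\end{proof}

\section{Asymptotics via time inversion}
\label{sec:asympt}

\begin{theorem}[Uniform asymptotics of the Green's function and exit densities]
\label{thm:asympt}
Fix $z_0\in Q$. As $t=x+y\to\infty$, uniformly in the slope $a\in(0,1)$ of $z=(x,y)$,
\begin{equation}
g(z_0,z)=h_a(z_0)\,\frac{e^{-p(a)x-q(a)y}}{\sqrt{2\pi t}}\,\bigl(1+O(1/t)\bigr).
\label{eq:asympt}
\end{equation}
Moreover,
$$
f_1(t)=h_1(z_0)\,\frac{e^{-q(1)t}}{\sqrt{2\pi}\,t^{3/2}}\,\bigl(1+O(1/t)\bigr),\qquad
f_2(t)=h_0(z_0)\,\frac{e^{-p(0)t}}{\sqrt{2\pi}\,t^{3/2}}\,\bigl(1+O(1/t)\bigr).
$$
\end{theorem}

\begin{proof}
The function $(\varepsilon,a)\mapsto H_a^\varepsilon(z_0)$ is smooth and positive on the compact set $[0,1/(2t_0)]\times[0,1]$. Hence
\begin{equation}
H_a^{1/t}(z_0)=H_a(z_0)\bigl(1+O(1/t)\bigr)\quad\text{uniformly in }a\in[0,1].
\label{eq:unif}
\end{equation}
Taking $c=a$ in \eqref{eq:psi} gives $t\,w(z)=\sqrt{2\pi t}\,e^{p(a)x+q(a)y}$. Insert both relations in \eqref{eq:exact}.
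\end{proof}

\begin{remark}[Current and limiting directions]
If $z$ has polar angle $\alpha$, then $t=|z|(\cos\alpha+\sin\alpha)$, so \eqref{eq:asympt} is the formula of \cite[Theorem 4]{F}. There it is printed with the limiting direction of $z$ in place of its current direction. When $a\to c\in(0,1)$, one may indeed replace $h_a$ by $h_c$. In the exponential, however, $\psi_c(z)/\psi_a(z)=e^{-t(a-c)^2/2}$, so the replacement is valid exactly when $t(a-c)^2\to0$, for instance along a ray. In general the exponent must be read as in \eqref{eq:asympt}. This factor cancels in the Martin kernel.
\end{remark}

\section{Martin boundary and persistence}
\label{sec:martin}

\subsection{Stopping at a high level}

The next proposition will be used twice: here to identify the functions $h_c$, and in Section~\ref{sec:harm} to represent all harmonic functions.

\begin{proposition}[Mass escaping to infinity]
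\label{prop:stop}
Let $F\geqslant0$ be continuous on $\overline Q$ and a classical solution of $\mathcal{G}F=0$ in $Q$. The measures
$$
\nu_t(\dd a):=\rho(a)\,\frac{F(z_{t,a})}{w(z_{t,a})}\,\dd a,\qquad t\geqslant3,
$$
on $[0,1]$ have bounded masses, so they have a weak limit point as $t\to\infty$. Every such limit point $\nu$ satisfies, for all $z_0\in Q$,
\begin{equation}
F(z_0)=\mathbb{E}\bigl[F(Z(T));\,T<\infty\bigr]+\int_{[0,1]}H_c(z_0)\,\nu(\dd c).
\label{eq:stop}
\end{equation}
\end{proposition}

\begin{proof}
Let $t>t_0$. Up to time $T\wedge(t-t_0)$, the process $Z$ stays in a compact subset of $\overline Q$. By It\^o's formula, $F(Z)$ stopped at that time is therefore a bounded martingale. With \eqref{eq:exact} this gives
$$
F(z_0)=\mathbb{E}\bigl[F(Z(T));\,T\leqslant t-t_0\bigr]+\int_{[0,1]}H_a^{1/t}(z_0)\,\nu_t(\dd a).
$$
Take first $z_0=(1,1)$. The function $H_a^\varepsilon(1,1)$ has a minimum $m>0$ over $(\varepsilon,a)\in[0,1/3]\times[0,1]$, so $\nu_t([0,1])\leqslant F(1,1)/m$ for $t\geqslant3$. Now take any $z_0$, and let $t\to\infty$ along a sequence for which $\nu_t\to\nu$. The expectation converges by monotone convergence, and the integral by \eqref{eq:unif}.
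\end{proof}

Let $L_i(\lambda):=\int e^{\lambda t}f_i(t)\,\dd t$ for $i=1,2$. By Theorem~\ref{thm:asympt}, $L_1$ is finite and smooth on $(-\infty,q(1))$, and $L_2$ on $(-\infty,p(0))$. The right-hand sides below are the expressions by which \cite{F} defines $h^\alpha$. The corollary thus says that $h^\alpha=h_{c(\alpha)}$ for all $\alpha\in[0,\pi/2]$.

\begin{corollary}[Identification of the limits]
\label{cor:persistence}
For $0<c<1$,
$$
h_c(z_0)=\psi_c(z_0)-L_1(q(c))-L_2(p(c)).
$$
At the endpoints,
$$
h_0(z_0)=y_0\psi_0(z_0)-L_1'(q(0)),\qquad h_1(z_0)=x_0\psi_1(z_0)-L_2'(p(1)).
$$
\end{corollary}

\begin{proof}
Apply \eqref{eq:stop} to the three nonnegative solutions
$$
F=\psi_c,\qquad F=y\psi_0=\partial_c\psi_c|_{c=0},\qquad F=x\psi_1=-\partial_c\psi_c|_{c=1}.
$$
The expectations are $L_1(q(c))+L_2(p(c))$, $L_1'(q(0))$ and $L_2'(p(1))$ respectively. By \eqref{eq:psi}, the densities of $\nu_t$ are
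$$
\rho(a)\,\varphi_{1/t}(a-c),\qquad \rho(a)\,ta\,\varphi_{1/t}(a),\qquad \rho(a)\,t(1-a)\,\varphi_{1/t}(1-a).
$$
The first measure tends to $\rho(c)\delta_c$. The second tends to $\delta_0$, because $2ta^2\varphi_{1/t}(a)$ is a probability density on $(0,\infty)$ concentrating at $0$, and $\rho(a)/(2a)$ is bounded with limit $1$ at $0$. By symmetry, the third tends to $\delta_1$.
\end{proof}

The martingale $\psi_c(Z(r))/\psi_c(z_0)$ is the Cameron--Martin density of the law $\mathbb{P}^c$ under which $Y$ has drift $c$. By optional stopping, the first formula of the corollary therefore reads $h_c(z_0)=\psi_c(z_0)\,\mathbb{P}^c(T=\infty)$. This is the interpretation by persistence probabilities given in \cite[Proposition 9]{F}.

\subsection{Martin boundary}

For $z_0,z\in Q$ with $t>2$, the Martin kernel is $K(z_0,z):=g(z_0,z)/g((1,1),z)$. The Martin boundary $\partial_MZ$ is the set of pointwise limits of $K(\cdot,z_n)$ along sequences $z_n\to\infty$ in $Q$. It may be given the topology of pointwise or of locally uniform convergence; the proof below covers both.

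\begin{theorem}[Martin boundary]
\label{thm:martin}
Let $z_n\to\infty$ in $Q$. Then $K(\cdot,z_n)$ converges if and only if the slope of $z_n$ has a limit $c\in[0,1]$. In that case it converges locally uniformly to
$$
K_c:=\frac{H_c}{H_c(1,1)}=\frac{h_c}{h_c(1,1)}.
$$
The map $c\mapsto K_c$ is a homeomorphism from $[0,1]$ onto $\partial_MZ$. Hence $\partial_MZ$ is homeomorphic to $[0,\pi/2]$ through $\alpha\mapsto K_{c(\alpha)}$, and to the arc of parabola $\{(p(c),q(c)):0\leqslant c\leqslant1\}$.
\end{theorem}

\begin{proof}
By \eqref{eq:exact}, for $t>\max(t_0,2)$,
$$
K(z_0,z)=\frac{H_a^{1/t}(z_0)}{H_a^{1/t}(1,1)}.
$$
The right-hand side is jointly continuous in $(z_0,1/t,a)$, up to $1/t=0$ and $a\in\{0,1\}$. So $K(\cdot,z)\to K_c$ locally uniformly when $t\to\infty$ and $a\to c$, and $c\mapsto K_c$ is continuous. Every sequence of slopes has a convergent subsequence, so there are no other limits.

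To prove injectivity, read the sine coefficients of $H_c/w$ at level $1$ from \eqref{eq:k} and \eqref{eq:H}:
\begin{equation}
\int_0^1\frac{H_c(z_{1,a})}{w(z_{1,a})}\,\sin(n\pi a)\,\dd a=\frac\pi2\,e^{-n^2\pi^2/2}\,U_{n-1}(\cos\pi c),\qquad n\geqslant1.
\label{eq:coeff}
\end{equation}
The ratio of the second to the first is $2e^{-3\pi^2/2}\cos\pi c$, so $K_c$ determines $c$. In particular, $K(\cdot,z_n)$ cannot converge if the slopes have two limit points. Finally, a continuous bijection from a compact space onto a Hausdorff space is a homeomorphism.
\end{proof}

\section{Harmonic functions via the heat kernel of the interval}
\label{sec:harm}

\begin{proposition}[Explicit harmonic functions]
\label{prop:series}
For $0<c<1$,
\begin{equation}
h_c=\sum_{n\in\mathbb{Z}}\bigl(\psi_{2n+c}-\psi_{2n-c}\bigr).
\label{eq:series}
\end{equation}
At the endpoints,
\begin{equation}
h_0(z)=\sum_{n\in\mathbb{Z}}(y-2nt)\,\psi_{2n}(z),\qquad
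h_1(z)=\sum_{n\in\mathbb{Z}}\bigl((2n+1)t-y\bigr)\,\psi_{2n+1}(z).
\label{eq:series01}
\end{equation}
For every finite positive measure $\nu$ on $[0,1]$, the function $\int H_c\,\nu(\dd c)$ is harmonic. In particular, so is each $h_c$.
\end{proposition}

\begin{proof}
By \eqref{eq:psi} and \eqref{eq:images}, the series in \eqref{eq:series} equals $w(z)u_{1/t}(a,c)=\rho(c)H_c(z)$ for all $c\in[0,1]$. Its terms have Gaussian decay in $n$, locally uniformly on $\{t>0\}$, so it can be differentiated term by term in $c$ and in $z$. Differentiating at $c=0$ and at $c=1$, with $\partial_c\psi_c=(y-ct)\psi_c$, gives \eqref{eq:series01}. Applying $\mathcal{G}$ gives $\mathcal{G}H_c=0$ for $0<c<1$.

By Lemma~\ref{lem:k}, $(c,z)\mapsto H_c(z)$ extends smoothly to $[0,1]\times(\overline Q\setminus\{0\})$, and by \eqref{eq:k} it vanishes on the two edges. Also by \eqref{eq:k}, $H_c(z)=O(t^{-1/2}e^{-\pi^2/(2t)})$ as $z\to0$, uniformly in $c$. The equation and the boundary condition therefore hold for all $c\in[0,1]$, and they are preserved by integration against $\nu$.
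\end{proof}

These are the compensation series of \cite[Propositions 11 and 12]{F}. Indeed, the points of the parabola which are numbered $2n$ and $2n+1$ there have parameters $c+2n$ and $-c-2n$ here.

A nonzero harmonic function $h$ is \emph{minimal} if every harmonic function below $h$ is a multiple of $h$.

\begin{theorem}[Representation and minimality]
\label{thm:minimal}
The map $\nu\mapsto\int H_c\,\nu(\dd c)$ is a bijection from the finite positive measures on $[0,1]$ onto the harmonic functions. The minimal harmonic functions are exactly the positive multiples of the $h_c$, $c\in[0,1]$. In particular, every point of $\partial_MZ$ is minimal.
\end{theorem}

\begin{proof}
The map takes harmonic values by Proposition~\ref{prop:series}. It is onto by \eqref{eq:stop}, in which the expectation vanishes when $F$ is harmonic.

By \eqref{eq:coeff} and Fubini's theorem, the function $\int H_c\,\nu(\dd c)$ determines $\int U_{n-1}(\cos\pi c)\,\nu(\dd c)$ for every $n\geqslant1$. It thus determines the integral of every polynomial in $\cos\pi c$. These are dense in the continuous functions on $[0,1]$, so the map is injective.

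Let $h$ and $\tilde h$ be harmonic, with measures $\nu$ and $\tilde\nu$. Then $\tilde h\leqslant h$ if and only if $h-\tilde h$ is harmonic. Since the bijection is additive, this is equivalent to $\tilde\nu\leqslant\nu$. Hence $h\neq0$ is minimal if and only if every positive measure below $\nu$ is a multiple of $\nu$, that is, if and only if $\nu$ is carried by a single point.
\end{proof}

\end{document}
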